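\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\bn{\begin{enumerate}}
\def\en{\end{enumerate}}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}

\begin{document}

\title[Canonical classes without connected representatives]
{Canonical classes without connected symplectic representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the canonical class of a minimal, simply connected symplectic $4$-manifold need not have a connected symplectic representative. For any positive integers $g_1,\dots,g_m$ we construct such a manifold whose canonical class is represented by $m$ disjoint symplectic surfaces of these genera, but by no symplectic surface with fewer than $m$ components.
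\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $X$ be a closed symplectic $4$-manifold with $b_+>1$. By a theorem of Taubes \cite{T1} (see also \cite{DS}), its canonical class $K_X\in H_2(X)$ has a \emph{symplectic representative}, that is, it is the class of an embedded and possibly disconnected symplectic surface. The adjunction formula shows that a component of genus $g$ of such a surface has square $g-1$. Hence a representative with $m'$ components, of genera $g'_1,\dots,g'_{m'}$, satisfies
\begin{equation}\label{genus}
g'_1+\dots+g'_{m'}=K_X^2+m'.
\end{equation}

Fintushel and Stern \cite{FS3} realized every collection of positive genera by a representative in a minimal, simply connected manifold. They asked whether the collection is a symplectic invariant when all the genera are at least $2$. Vidussi \cite{V} showed that it is not: in their examples the components can be sewn together into a connected representative. He suggested that such a sewing might always be possible, and remarked that he knew of no obstruction to a connected representative of the canonical class.

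For a general homology class, Li \cite[\S3.1]{L} lists three obstructions to a connected symplectic representative. They come from the adjunction genus, from the rank of the cup product on $H^1$ evaluated on the class, and from negative intersection with a class that is pseudoholomorphic for every almost complex structure. None of them applies to the canonical class of a minimal, simply connected manifold with $b_+>1$. Hamilton's obstruction \cite{H} does not apply either, since it detects classes with no symplectic representative at all.

In this paper we show that sewing can nevertheless be impossible. In fact, any collection of genera can occur in a representative of which no two components can be merged.

\begin{thr}\label{main}
Let $g_1,\dots,g_m$ be positive integers. There is a minimal, simply connected symplectic $4$-manifold $(X,\omega)$ with $b_+>1$ and the following properties.
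\bn
\item $K_X$ has a symplectic representative with $m$ components, of genera $g_1,\dots,g_m$.
\item Every symplectic representative of $K_X$ has at least $m$ components. This holds for $\omega$ and for every form deformation equivalent to $\omega$.
\item Suppose that all $g_i\geq2$. Then the numbers of components of the $\omega$-symplectic representatives of $K_X$ that contain no torus are exactly the integers from $m$ to $K_X^2=\sum_i(g_i-1)$.
\en
\end{thr}

Thus the least number of components, a symplectic invariant that equals $1$ for the manifolds of \cite{V}, takes every positive value, whatever the value of $K_X^2\geq0$. When all $g_i=2$, every representative without tori consists of exactly $m$ surfaces of genus $2$. For these manifolds the question of Fintushel and Stern has a positive answer, although (\ref{genus}) would allow one collection of genera for each partition of $m$. We do not know whether every collection of genera $g_i\geq2$ is the only such collection for some manifold. By (3), our examples do not have this property when some $g_i>2$.

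The idea is to hide a large fundamental group behind a link $C\subset X$ of multiple fibers of logarithmic transforms. The smooth isotopy class of $C$ has a pseudoholomorphic representative for every generic almost complex structure. Since $K_X$ is orthogonal to the components of $C$, every symplectic representative of $K_X$ can be isotoped into $X\setminus C$. There the cup product on $H^1(X\setminus C;\F_3)$ bounds its total genus from below, and so, by (\ref{genus}), its number of components. Most of the work goes into making this bound sharp.

Several ingredients come from earlier work. The cup product bound, in a closed manifold, is due to B.-H. Li and T.-J. Li \cite[Definition 3.4]{L}. Our sewing lemma is a version of the braiding of \cite{FS2,ADK,V}. Components of higher genus are produced by rational blowdown, as in \cite{FS3}. The cobordism argument is that of Taubes \cite{T2}, and the fact that such cobordisms give isotopies is also used in \cite{Sp}.

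{\bf Organization of the paper:} Section \ref{blocks} sets up a relative canonical class and the sewing lemma. In Section \ref{rigid} we show that multiple fibers of large multiplicity persist under deformation. Section \ref{kthree} describes a building block obtained from the K3 surface. In Section \ref{constr} we assemble $X$ and prove Theorem \ref{main}.

\section{Symplectic manifolds bounded by $3$-tori}\label{blocks}

A \emph{neck} is a product $T^3\times I$ with a symplectic form with constant coefficients. We identify $H_2(T^3)$ with $\Lambda^2H_1(T^3)$. If $v,w$ are part of a basis of $H_1(T^3)$, we also write $v\wedge w$ for an oriented linear torus in this class, lying in a level $T^3\times\{t\}$. A \emph{block} is a compact connected symplectic $4$-manifold whose boundary components, if any, have necks as collars.

A symplectic torus $T$ of square zero has a neighborhood $\nu T=T\times D^2$ on which
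\begin{equation}\label{model}
\omega=A\,dx\wedge dy+d\rho\wedge d\theta,\qquad x,y,\theta\in\R/\Z .
\end{equation}
Here $A$ is the area of $T$, and $\rho$ is proportional to the square of the radius. The complement of $T$ in $\nu T$ is a neck, so removing the interior of $\nu T$ from a block leaves a block. We denote the meridian by $\mu$ or $\mu_T$. For $\gamma\in H_1(T)$ we call $\gamma\times\mu\in H_2(\partial\nu T)$ a \emph{rim class}, and we call it primitive if $\gamma$ is primitive.

For a linear symplectic torus in a neck we always use the product neighborhood swept out by its translates. The symplectic fiber sum \cite{G} glues two torus exteriors by a linear, area preserving identification of the tori together with $(\rho,\theta)\mapsto(\mathrm{const}-\rho,-\theta)$. When we form such a sum we rescale one summand and shrink the neighborhoods as needed.

On a neck the canonical bundle has a translation invariant trivialization, unique up to homotopy. A block $Y$ therefore has a \emph{relative canonical class}
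\[
\kappa(Y)\in H^2(Y,\partial Y)=H_2(Y).
\]
This class is additive when blocks are glued by linear maps of their collars. It is constant under deformations of $\omega$ through forms for which $Y$ is a block. Let $E$ denote the exterior of a regular fiber in the rational elliptic surface $E(1)$. It is simply connected \cite{GS}.

\begin{lm}\label{kappa}
The following holds.
\bn
\item $\kappa(\nu T)=-[T]$ and $\kappa(E)=0$.
\item If $V$ is a linear symplectic torus in a neck, then $\kappa(T^3\times I\setminus\nu V)=[V]$, the class of a translate of $V$.
\item If $P_-,P_+$ are copies of a linear torus in levels on the two sides of $V$, then $[P_-]-[P_+]=\pm\gamma\times\mu_V$ in the exterior of $V$. Here $\gamma\in H_1(V)$ is the class of the intersection of the two tori in $T^3$.
\en
\end{lm}

\begin{proof}
Let $w$ and $z$ be complex coordinates on $T$ and $D^2$. The invariant trivialization is homotopic to $dw\wedge dz/z$, which has a simple pole along $T$. On $E(1)$ there is a meromorphic $2$-form with a simple pole along the fiber and no zeros. Its residue is translation invariant, so on $\partial E$ it is homotopic to the invariant trivialization. This proves (1).

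In (2) the exterior is $V\times\Pi$, with $\Pi$ a pair of pants. The canonical bundle is pulled back from $T^*\Pi$, and the invariant trivializations correspond to the framing tangent to $\partial\Pi$. Hence $\kappa=-\chi(\Pi)[V]$. For (3), remove $\nu V$ from the product cobordism between $P_-$ and $P_+$.
\end{proof}

We will join tori by means of the following lemma.

\begin{lm}\label{sew}
Let $M$ be a compact connected codimension zero submanifold of a symplectic $4$-manifold, with a free circle action that preserves $\omega$. Assume that $\partial M$ is a union of invariant symplectic tori. Let $T_0,\dots,T_s$ be disjoint symplectic tori, with $T_0$ invariant and contained in the interior of $M$. Assume that each other $T_i$ either has the same property, or meets $M$ in a properly embedded invariant annulus that is essential in $T_i$.

Then, for any $s'\leq s$, a modification in the interior of $M$ turns $T_0\cup\dots\cup T_{s'}$ into a single homologous symplectic torus, disjoint from the remaining $T_i$.
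\end{lm}

\begin{proof}
Contracting $\omega$ with the generator of the action gives a closed $1$-form $\alpha$ on $M/S^1$. It vanishes nowhere, and neither does its restriction to the boundary. An invariant surface is symplectic exactly when its image is transverse to $\ker\alpha$. Let $k_i$ be the image of $T_i\cap M$, oriented so that $\alpha>0$.

We claim that every leaf of $\ker\alpha$ meets $k_0$. Choose a vector field $\xi$ with $\alpha(\xi)=1$, tangent to $k_0$ and to the boundary. Its flow preserves $\alpha$, and so permutes the leaves. The union of the flow translates of a leaf is open, and these unions partition the connected manifold $M/S^1$. Hence every leaf is a translate of one that meets $k_0$. Since $k_0$ is an orbit, the claim follows.

For $1\leq i\leq s'$ choose an interior point of $k_i$, with these points lying in distinct leaves. Join each point to $k_0$ by an arc in its leaf whose interior misses all the $k_j$. Thicken the arcs to disjoint boxes $D^2\times[-\delta,\delta]$, in which $\alpha$ is the differential of the height and $\bigcup k_j$ consists of two vertical segments. In each box replace the two segments by a braid with a half twist.

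The new curve is transverse to $\ker\alpha$. Its preimage gives a symplectic surface with the same homology class and Euler characteristic as before. Each $T_i$ with $1\leq i\leq s'$ has been cut along a nonseparating circle and inserted into $T_0$, so the result is one torus.
\end{proof}

\section{Some rigid tori in logarithmic transforms}\label{rigid}

A boundary component $\partial\nu L$ of a block is \emph{marked} if a primitive rim class $r$ has been chosen on it. We then choose the coordinates in (\ref{model}) so that $r=y\times\mu$. For a block $Y$ with marked components $\partial\nu L_1,\dots,\partial\nu L_n$, and possibly other unmarked ones, we put
\[
\lambda(Y)=\kappa(Y)-r_1-\dots-r_n\in H_2(Y).
\]

We use the following standard facts about closed $J$-holomorphic curves in dimension $4$, for tame $J$; see \cite{MS,T2,W}. The complex structure of the domain is allowed to vary.
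\begin{itemize}
\item A connected curve of genus $g$ in class $B$ has index $2(g-1-K_X\cdot B)$. For generic $J$, the simple curves form manifolds whose dimension is the index. Over the interior of a generic path with fixed endpoints, the dimension is one more. The same holds for tuples of simple curves with distinct images.
\item An embedded curve near which $J$ is integrable is regular if its normal bundle has $H^1=0$. A regular curve of index zero persists under small changes of $J$.
\item Gromov compactness, the monotonicity lemma, positivity of intersections and the adjunction inequality hold.
\end{itemize}

\begin{pr}\label{log}
Let $(Y,\omega)$ be a block with $b_1(Y)=0$, all of whose boundary components $\partial\nu L_1,\dots,\partial\nu L_n$ are marked. Let $A_j$ be the area of $L_j$. Let $X$ be obtained by gluing in copies of $T^2\times D^2$ with meridians $p_j\mu_j+x_j$, and let $C_j$ be their cores. There is $\hbar>0$ such that, when all $p_j$ are large, $X$ has a symplectic form $\omega_p$ and a tame almost complex structure $J_0$ with the following properties.
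\bn
\item $\omega_p|_Y\to\omega$ as the $p_j$ tend to infinity, and $K_X$ is the image of $\lambda(Y)$.
\item Each $C_j$ is a regular $J_0$-holomorphic torus, of area $A_j/p_j<\hbar$.
\item The $C_j$ are the only connected simple $J_0$-curves of area less than $\hbar$.
\en
\end{pr}

\begin{proof}
We use the classical model of a multiple fiber. Fix one boundary component, given by $\rho=\rho_0$, and drop the index. Give $T^2\times D^2$ the form $A\,d\tilde x\wedge dy+p\,d\rho\wedge d\tilde\theta$, and let $Q$ be its quotient by the free action of $\Z/p$ generated by
\[
(\tilde x,\tilde\theta)\mapsto(\tilde x-1/p,\ \tilde\theta+1/p).
\]
The core $C$ of $Q$ has area $A/p$. The invariant coordinates $x=\tilde x+\tilde\theta$ and $\theta=p\tilde\theta$ identify $Q\setminus C$ with $\nu L\setminus L$. In these coordinates the meridian of $C$ is $p\mu+x$, the torus $r=y\times\mu$ is a pushoff of $C$, and the form is
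\[
A\,dx\wedge dy+d\rho\wedge d\theta-\frac Ap\,d\theta\wedge dy .
\]
Lemma \ref{kappa}(1), applied to the cover, gives $\kappa(Q)=-[C]$.

Since $H^3(Y,\partial Y;\R)=H_1(Y;\R)=0$, the restriction $H^2(Y;\R)\to H^2(\partial Y;\R)$ is onto. So there are closed $2$-forms $\eta_j$ on $Y$, equal to $-d\theta\wedge dy$ near $\partial\nu L_j$ and to zero near the other boundary components. For large $p_j$ the form $\omega+\sum_j(A_j/p_j)\eta_j$ is symplectic, and it matches the forms on the $Q_j$. This defines $\omega_p$. Additivity of $\kappa$ gives (1).

On $Q$ let $J_0$ descend from a product complex structure. On $T^2$ we take the standard one. On $D^2$ we take a rotation invariant one that is standard near the origin and sends $\partial_\rho$ to $p^{-1}\partial_{\tilde\theta}$ for $\rho\geq\rho_0/2$. In the latter region
\[
J_0\partial_x=\partial_y,\qquad J_0\partial_\rho=\partial_\theta+p^{-1}\partial_x ,
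\]
which converges as $p\to\infty$. We can therefore extend $J_0$ over $Y$ so that the pair $(\omega_p,J_0)$ converges to a tame pair on a fixed neighborhood of $Y$. By monotonicity there is $\hbar>0$, independent of the large $p_j$, such that every nonconstant closed $J_0$-curve meeting $Y$ has area at least $\hbar$. We may assume $A_j/p_j<\hbar<A_j$ for all $j$.

A connected curve of area less than $\hbar$ thus lies in some $Q_j$. The projection of $Q_j$ to the disk $D^2/(\Z/p_j)$ is holomorphic, so the curve lies in a fiber. All fibers except $C_j$ have area $A_j$, and this proves (3). The normal bundle of $C_j$ is flat with nontrivial unitary holonomy. It therefore has $H^0=H^1=0$, which proves (2).
\end{proof}

\begin{pr}\label{avoid}
In Proposition \ref{log}, assume that the classes $[C_j]\in H_2(X)$ are primitive and pairwise distinct. Let $\Sigma'$ be a representative of $K_X$ that is symplectic for a form $\omega'$ deformation equivalent to $\omega_p$. Then $\Sigma'$ is smoothly isotopic to a surface disjoint from $C=\bigcup_jC_j$.
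\end{pr}

\begin{proof}
A component of $\Sigma'$ of genus $g$ has normal bundle of degree $g-1$. A generic holomorphic line bundle of this degree has $H^0=H^1=0$. By the symplectic neighborhood theorem, there is an $\omega'$-tame almost complex structure that agrees near each component with the complex structure of the total space of such a bundle. The components are then regular curves of index zero. After a small isotopy of $\Sigma'$, we may therefore assume that it is holomorphic for a generic $\omega'$-tame $J_1$.

Join $J_0$ to $J_1$ by a generic path $J_t$, tamed by a path of symplectic forms from $\omega_p$ to $\omega'$. Let $\mathcal M$ be the space of tuples $(t,C'_1,\dots,C'_n)$, where $C'_j$ is a connected simple $J_t$-curve of genus one in the class $[C_j]$. We have $[C_i]\cdot[C_j]=K_X\cdot[C_j]=0$ for all $i,j$, and the classes are distinct. So the $C'_j$ have index zero, are embedded, and are pairwise disjoint. By genericity and Proposition \ref{log}, $\mathcal M$ is a $1$-manifold with boundary over $t=0,1$, and its only point over $t=0$ is the link $C$.

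We show that $\mathcal M$ is compact. Consider a Gromov limit, at time $t$, of tori in the class $[C_j]$. Each nonconstant component covers a simple curve, of some class $B$ and of genus $g\leq1$. We claim that $g=1$. If $t=0$, this follows from Proposition \ref{log}(3). If $t>0$, genericity gives $2(g-1-K_X\cdot B)\geq-1$, so $K_X\cdot B\leq g-1\leq0$. A positive combination of the numbers $K_X\cdot B$ equals $K_X\cdot[C_j]=0$, so again $g=1$.

The limit has arithmetic genus one, so it has just one nonconstant component, and this is a torus. Stability excludes constant components, and primitivity excludes multiple covers. Hence $\mathcal M$ is compact.

The arc of $\mathcal M$ that starts at $C$ must therefore end over $t=1$. It gives a smooth isotopy from $C$ to a $J_1$-holomorphic link $C'$. Each $C'_j$ has nonnegative intersection number with each component of $\Sigma'$, and these numbers add up to $K_X\cdot[C_j]=0$. So $C'_j$ is either disjoint from $\Sigma'$ or equal to one of its components. In the second case we push that component off $C'_j$, which has trivial normal bundle. An ambient isotopy carrying $C'$ to $C$ now moves $\Sigma'$ off $C$.
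\end{proof}

\section{Some symplectic tori in the K3 surface}\label{kthree}

Write the K3 surface as $E(1)\#_FE(1)=E\cup(T^3\times I)\cup E$. Use coordinates $(c,x,y,t)$ on the neck, where the form is $dx\wedge dy+dt\wedge dc$ and the fiber is $x\wedge y$. Sections of the two summands glue to a symplectic sphere $S$ of square $-2$, which meets the neck in $\{x=y=0\}$.

As $E$ is simply connected, every constant $2$-form on $T^3$ extends to a closed form on $E$. We may therefore perturb the symplectic form so that, on the neck,
\[
\omega=dx\wedge dy+dt\wedge dc+\varepsilon\,dc\wedge(dx+2\,dy),
\]
with $\varepsilon>0$ so small that $S$ remains symplectic. At five levels $t_1<\dots<t_5$ we place the following linear tori. All have positive area, so they are symplectic.
\[
\begin{array}{c|ccccc}
\text{level}&t_1&t_2&t_3&t_4&t_5\\ \hline
\text{torus}&F&L&V&L'&R\\
\text{class}&x\wedge y&c\wedge x&c\wedge y&c\wedge x&c\wedge(y-x)\\
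\text{equation}& &y=\frac12&x=\frac12&y=\frac12&x+y=\frac12\\
\text{area}&1&\varepsilon&2\varepsilon&\varepsilon&\varepsilon
\end{array}
\]
Only $F$ meets $S$. For small $\varepsilon$, a $C^1$-small isotopy makes $S$ agree with a normal disk of $\nu F$.

Take the fiber sum with $E(1)$ along $R$, and remove neighborhoods of $F$, $L$, $V$ and $L'$. Call the resulting block $Z$, and let $D$ be the disk $S\cap Z$. If two copies of $Z$ are glued along $\partial\nu F$ so that the boundaries of the disks match, the disks form a symplectic sphere of square $-4$.

Finally, let $W=x\wedge(y-c)$ be a linear torus at a level slightly below $t_3$. It has area $1+\varepsilon$, and it meets $D$ in one positive transverse point.

\begin{pr}\label{Z}
The following holds.
\bn
\item There is an isomorphism $h\colon\pi_1(Z)\to\Z$ that vanishes on $\partial\nu F$, and equals $dy$ on $\partial\nu V$. On $\partial\nu L$ and $\partial\nu L'$ it takes the value $\pm1$ on the meridian and vanishes on pushoffs of loops in the torus.
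\item The meridian of $D$ is null-homotopic in $Z\setminus D$.
\item The components $\partial\nu L$ and $\partial\nu L'$ can be marked so that $\lambda(Z)=[W]+2[V]$.
\en
\end{pr}

\begin{proof}
Let $h$ be dual to the hypersurface $\{y=\frac12,\ t_2\leq t\leq t_4\}$, whose boundary is $L\cup L'$. It has the stated boundary values. It remains to see that $\pi_1(Z)$ is cyclic, generated by the loop $y$ at a level between $t_2$ and $t_4$.

Cut $Z$ along levels between the five tori. We obtain three copies of $E$ and five pieces $T^2\times\Pi$. The group of each piece $T^2\times\Pi$ is generated by any two of its boundary components. The piece of $R$ is adjacent to two copies of $E$, so its loops are trivial in $Z$. The loop $c$ lies in $L$, $V$, $L'$ and $R$, so it is trivial at every level above $t_1$. The loops $x$ and $y$ lie in $F$, so they are trivial at every level below $t_2$. Hence the loops in the piece of $F$ are also trivial.

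Between $t_2$ and $t_3$ the loop $x$ is trivial because it lies in $L$. Between $t_3$ and $t_4$ it is trivial because it lies in $L'$. This leaves the loop $y$, which lies in $V$ and so is the same on both sides of $t_3$. Van Kampen's theorem now gives (1).

A nodal fiber in either of the two original copies of $E$ is the image of a sphere that meets $D$ once, transversely. This gives (2).

By Lemma \ref{kappa}, $\kappa(Z)=[F]+[L]+[V]+[L']+[R]$. Move the copy of $F$ across the level of $L$. In $T^3$ these two tori meet in a single circle, in the direction $x$, so the class changes by a primitive rim class $r$ of $L$. At the new level $x\wedge y+c\wedge x=x\wedge(y-c)$. Thus $[F]+[L]=[W]+r$.

Similarly, $R$ and $L'$ meet in $T^3$ in a single circle, in the direction $c$, and $c\wedge(y-x)+c\wedge x=c\wedge y$. Thus $[R]+[L']=[V]+r'$, with $r'$ a primitive rim class of $L'$. We take $r$ and $r'$ as the markings.
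\end{proof}

We now describe how copies of $Z$ are attached to another block $B$. Let $T\subset B$ be a symplectic torus of square zero. Let $(u,v,\mu)$ be a basis of $H_1(\partial\nu T)$ such that $(u,v)$ projects to a positive basis of $H_1(T)$. Let $k\in\{1,2\}$. In the neck $\nu T\setminus T$, choose $k$ linear tori
\[
V_i=u\wedge(3v+\mu)
\]
at distinct levels, with $V_1$ innermost. They are symplectic. Remove their neighborhoods, and glue in copies $Z_1,\dots,Z_k$ of $Z$ along $\partial\nu V$ by the fiber sum. We identify $V=(y-c)\wedge(-c)$ with $V_i$ by
\[
y-c\mapsto u,\qquad -c\mapsto3v+\mu .
\]
Call the resulting block $B'$. It inherits the markings of $B$ and of the $Z_i$. We write $D_i$ and $W_i$ for the copies of $D$ and $W$.

\begin{pr}\label{attach}
Assume that $\lambda(B\setminus\nu T)$ is the image of a class
\[
z=u\wedge(dv+e\mu)\in H_2(\partial\nu T),\qquad d,e\in\Z,\quad d\geq-1.
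\]
Then the following holds.
\bn
\item $\pi_1(B')=\pi_1(B)/\langle\!\langle v^3\rangle\!\rangle$, and the generator of $\pi_1(Z_i)$ maps to $u$. In particular $H^1(B';\F_3)=H^1(B;\F_3)$.
\item $\lambda(B')$ is represented by a connected symplectic torus $T'$ that meets each $D_i$ in one positive transverse point.
\item If $k=2$, then $\lambda(B')$ is also represented by two disjoint symplectic tori, one meeting only $D_1$ and the other only $D_2$. Their union agrees with $T'$ near the disks.
\item $(a\cup b)[T']=(d-1)\,(a\cup b)[T]$ for all $a,b\in H^1(B;\F_3)$.
\en
\end{pr}

\begin{proof}
By Proposition \ref{Z}(1), the map $\pi_1(\partial\nu V_i)\to\pi_1(Z_i)$ is onto. It sends $u$ to the generator, and its kernel is generated by $3v+\mu$ and the meridian of $V_i$. Since $\mu$ is trivial in $B$, (1) follows from van Kampen's theorem.

By Lemma \ref{kappa}, the exterior of the $V_i$ in $\nu T$ has relative canonical class $-[T]+\sum_i[V_i]$. Adding the other pieces, we get
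\begin{equation}\label{total}
\lambda(B')=z-[T]+\sum_{i=1}^k\bigl([W_i]+3[V_i]\bigr).
\end{equation}
On $Z_i$ the classes $a$ and $b$ are multiples of $h$, so their product vanishes on $[W_i]$ and $[V_i]$. Its value on $z$ is $d\,(a\cup b)[T]$. Thus (4) follows from (2).

To prove (2) and (3), we regroup the terms of (\ref{total}). At a level outside $V_k$, the class
\[
z+[V_k]=u\wedge\bigl((d+3)v+(e+1)\mu\bigr)
\]
is represented by parallel linear tori. These are symplectic because $d+3>0$. At a level inside $V_1$, the class $[V_1]-[T]=2[T]$ is represented by the symplectic torus $u\wedge(2v+\mu)$. What is left of (\ref{total}) is the sum of the $[W_i]$ and a nonnegative combination of the $[V_i]$. So $\lambda(B')$ is represented by the $W_i$ together with a nonempty family of disjoint linear symplectic tori in $\nu T\setminus T$, each containing the direction $u$.

Let $M_0$ be the part of $\nu T\setminus T$ between two levels that enclose these tori and the $V_i$, with the $\nu V_i$ removed. In $Z_i$ let $M_i$ be the set
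\[
\{(x-\tfrac12)^2+(t-t_3)^2\leq\delta^2\}\setminus\nu V .
\]
As $W$ lies at a level close to $t_3$, we can choose a small $\delta$ such that $M_i$ meets $W_i$ in an essential annulus and misses $D_i$.

Translation along $u$ on $M_0$ and translation along $y-c$ on the $M_i$ agree under the gluing. They define a free symplectic circle action on $M=M_0\cup\dots\cup M_k$. It preserves the linear tori and the annuli $W_i\cap M$. The boundary of $M$ is a union of invariant symplectic tori, parallel to $u\wedge v$ or to $V$. Lemma \ref{sew} joins all our tori into one, without changing them near the $D_i$. This gives (2). Joining all of them except $W_2$ gives (3).
\end{proof}

\section{The construction and the number of components}\label{constr}

We apply Proposition \ref{attach} twice, in two different directions. The result will be a block whose class $\lambda$ is a single torus with first homology that injects modulo $3$.

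\begin{lm}\label{piece}
There is a block $H$ with six marked boundary components and two unmarked ones, $\partial\nu F^-$ and $\partial\nu F^+$, that has the following properties.
\bn
\item $G=\pi_1(H)$ is a finite abelian group, generated by two elements $e_1$ and $u$. The meridian of each marked component represents $e_1^{\pm1}$ or $u^{\pm1}$, and each of $e_1,u$ occurs at least twice. Pushoffs of loops in the corresponding tori are trivial in $G$, and so are all loops in $\partial\nu F^\pm$.
\item The components $\partial\nu F^\pm$ belong to two copies of $Z$, with disks $D^\pm$. The class $\lambda(H)$ is represented by a symplectic torus $T_H$ meeting each disk in one positive transverse point. It is also represented by two disjoint symplectic tori, as in Proposition \ref{attach}(3).
\item There are $a,b\in H^1(H;\F_3)$ with $(a\cup b)[T_H]\neq0$.
\en
\end{lm}

\begin{proof}
Start with $B_0=T^2\times S^2$, with a product form, and the torus $T=T^2\times\{0\}$. Let $(e_1,e_2)$ be a positive basis of $H_1(T^2)$, and let $(a,b)$ be the dual basis of $H^1(B_0;\F_3)$. By Lemma \ref{kappa}(1), $\kappa(B_0\setminus\nu T)=-e_1\wedge e_2$. So Proposition \ref{attach} applies with $(u,v)=(e_1,e_2)$, $d=-1$ and $k=1$.

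Close the boundary component $\partial\nu F$ of the result with a copy of $E$. This changes neither $\pi_1$ nor $\lambda$. We obtain a block $B_1$ with
\[
\pi_1(B_1)=\Z e_1\oplus(\Z/3)e_2 ,
\]
and a symplectic torus $T^*$ with $[T^*]=\lambda(B_1)$ and $(a\cup b)[T^*]=-2\neq0$ in $\F_3$. The torus $T^*$ has square zero, since it is homologous to a disjoint union of tori of square zero.

Next we check the hypothesis of Proposition \ref{attach} for $T^*\subset B_1$. By Lemma \ref{kappa}(1), the class $\lambda(B_1\setminus\nu T^*)$ maps to $2[T^*]$ in $H_2(B_1)$. The kernel of $H_2(B_1\setminus\nu T^*)\to H_2(B_1)$ consists of rim classes. Hence $\lambda(B_1\setminus\nu T^*)$ is the image of a class
\[
z=2f_1\wedge f_2+\gamma\wedge\mu\in H_2(\partial\nu T^*),
\]
where $(f_1,f_2)$ is a positive basis of $H_1(T^*)$, pushed off using the framing, and $\gamma\in H_1(T^*)$.

The map $(a,b)\colon H_1(T^*;\F_3)\to\F_3^2$ is an isomorphism. Every element of order $6$ in $(\Z/6)^2$ lifts to a primitive vector of $\Z^2$. We can therefore choose a primitive $\bar u\in H_1(T^*)$ such that
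\[
a(\bar u)=0,\qquad b(\bar u)\neq0,\qquad \det(\bar u,\gamma)\text{ is even}.
\]
Put $u=\bar u-\frac12\det(\bar u,\gamma)\,\mu$. Then $u\wedge z=0$. Complete $u$ to a basis $(u,v,\mu)$ as in Section \ref{kthree}. In this basis $z=u\wedge(2v+e\mu)$ for some integer $e$.

Apply Proposition \ref{attach} with $d=2$ and $k=2$, and call the result $H$. Statements (2) and (3) follow from that proposition. We have $G=(\Z\oplus\Z/3)/\langle3v\rangle$. Since $a(u)=0$, we have $a(v)\neq0$. So $v$ has infinite order in $\Z\oplus\Z/3$, and $G$ is finite. Since $b(u)\neq0$, the elements $e_1$ and $u$ generate $G$. The rest of (1) follows from Proposition \ref{Z}(1). Indeed, the generator of $\pi_1(Z)$ maps to $e_1$ for the first copy of $Z$, and to $u$ for the other two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=g_1+\dots+g_m$.

\emph{A chain of tori.}
Take $N$ copies $H_1,\dots,H_N$ of $H$. For $j<N$, glue $\partial\nu F^+\subset H_j$ to $\partial\nu F^-\subset H_{j+1}$ by the fiber sum, matching the disks. Close the two remaining unmarked components with copies of $E$. We obtain a block $Y_0$, all of whose boundary components are marked. Its fundamental group is the free product of $N$ copies of $G$.

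The class $\lambda(Y_0)$ is represented by the disjoint tori $T_1,\dots,T_N$, where $T_j$ is the copy of $T_H$ in $H_j$. The disks form disjoint symplectic spheres $S_1,\dots,S_{N-1}$ of square $-4$. The sphere $S_j$ meets each of $T_j$ and $T_{j+1}$ in one positive transverse point, and misses the other tori.

Let $a_j,b_j\in H^1(Y_0;\F_3)$ be the classes $a,b$ on the $j$-th free factor, extended by zero. They vanish on $H_i$ for $i\neq j$. By Lemma \ref{piece}(3), the skew form obtained by evaluating cup products on $\sum_j[T_j]$ is nondegenerate on these $2N$ classes.

\emph{Rational blowdowns.}
Divide $1,\dots,N$ into consecutive intervals of lengths $g_1,\dots,g_m$. Whenever $j$ and $j+1$ lie in the same interval, take the symplectic sum along $S_j$ with $\P^2$ along a conic. This is the rational blowdown of $S_j$ \cite{G,FS1}. It replaces a neighborhood of $S_j$ by a rational homology ball whose fundamental group is $\Z/2$, generated by the meridian of $S_j$.

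A line meets the conic in two points. By the pairwise symplectic sum of \cite{G}, the punctured tori $T_j$ and $T_{j+1}$ glue symplectically to a line with two disks removed. We obtain a block $Y$ and a symplectic surface $\Sigma\subset Y$ with $m$ components, of genera $g_1,\dots,g_m$.

By Proposition \ref{Z}(2), $\pi_1(Y)=\pi_1(Y_0)$. The classes $a_j,b_j$ are represented by maps to $K(\Z/3,1)$ that are constant on the neighborhoods of the spheres, and we extend these maps as constants over the balls. It follows that
\begin{equation}\label{rank}
(\alpha,\beta)\mapsto(\alpha\cup\beta)[\Sigma]\quad\text{has rank at least $2N$ on }H^1(Y;\F_3).
\end{equation}

Regard $\lambda(Y)-[\Sigma]$ as an element of $H^2(Y,\partial Y)$. On the complement of the balls it has the same restriction as $\lambda(Y_0)-\sum_j[T_j]=0$. This restriction map is injective over $\mathbb Q$, so $\lambda(Y)-[\Sigma]$ is torsion.

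\emph{Logarithmic transforms.}
As $H_1(Y)$ is finite, Proposition \ref{log} applies. We take the $p_j$ to be large primes that do not divide $|G|$, with the areas $A_j/p_j$ pairwise distinct. Let $X$ be the resulting manifold, with the form $\omega_p$. For large $p_j$ the surface $\Sigma$ remains symplectic.

By Lemma \ref{piece}(1), the $j$-th filling kills $\mu_j^{p_j}$, and hence $\mu_j$. In each free factor, each of the generators $e_1,u$ is killed by at least two fillings. So $X$ is simply connected, and so is $X\setminus C_j$ for every $j$. The exact sequence
\[
H_2(X)\to H_2(X,X\setminus C_j)=\Z\to H_1(X\setminus C_j)=0
\]
shows that $[C_j]$ is primitive. These classes are distinct because their areas are.

The group $H_2(X)$ has no torsion, so $[\Sigma]=K_X$. This proves (1), and (\ref{genus}) gives $K_X^2=N-m$.

The classes $[C_1]$ and $[C_2]$ span an isotropic plane, so $b_+(X)\geq2$. To see that $X$ is minimal, recall that the class of a symplectic $(-1)$-sphere is represented by a possibly reducible $J$-curve for every tame $J$ \cite{M}. Choose $J$ so that $\Sigma$ is holomorphic. The components of $\Sigma$ have nonnegative square, so such a class would have nonnegative intersection with $K_X$. By adjunction that intersection is $-1$, a contradiction.

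\emph{The lower bound.}
Let $\Sigma'$ be a symplectic representative of $K_X$, for a form deformation equivalent to $\omega_p$, and let $m'$ be its number of components. By Proposition \ref{avoid}, after a smooth isotopy $\Sigma'$ is disjoint from $C$. We may then assume that $\Sigma'\subset Y$.

The surfaces $\Sigma'$ and $\Sigma$ are homologous in $X$. By the Mayer--Vietoris sequence, their difference in $H_2(Y)$ comes from $H_2(\partial Y)$. By Lemma \ref{piece}(1), each component of $\partial Y$ has cyclic image in $H_1(Y)$. The restrictions of any two classes of $H^1(Y;\F_3)$ to that component are therefore proportional, and their cup product vanishes there. Hence $\Sigma'$ and $\Sigma$ define the same skew form on $H^1(Y;\F_3)$.

This form factors through $H^1(\Sigma';\F_3)$, which by (\ref{genus}) has dimension $2(K_X^2+m')$. From (\ref{rank}) we get
\[
2N\leq2(K_X^2+m')=2(N-m+m').
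\]
So $m'\geq m$, which proves (2).

\emph{Representatives without tori.}
Assume that all $g_i\geq2$. As $X$ is minimal, every component of a representative without tori has square at least $1$. So there are at most $K_X^2$ components.

Conversely, suppose that $j$ is not an endpoint of its interval. Before the blowdowns, replace $T_j$ by the two tori of Lemma \ref{piece}(2), one meeting $S_{j-1}$ and the other meeting $S_j$. Nothing changes near the spheres, so we obtain another symplectic surface in the same block $Y$. As before, it represents $K_X$. It has one more component, and each of its components is still made of at least two tori, so has genus at least $2$.

This replacement can be made at any subset of the $\sum_i(g_i-2)=K_X^2-m$ indices that are not endpoints. Only finitely many surfaces arise in this way, so we can take the $p_j$ large enough that all of them are symplectic for $\omega_p$. This proves (3).
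\end{proof}

\end{document}
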